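\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\SL}{{\mathcal{L}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\bd}{\partial}
\newcommand{\bbd}{\bar{\partial}}
\newcommand{\e}{\epsilon}
\newcommand{\s}{\sigma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\title[Lefschetz pencils with prescribed values]{Lefschetz pencils with prescribed values on Lagrangian submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 53D12. Secondary: 53D35, 32Q28.}
\keywords{Symplectic, Lefschetz pencil, Lagrangian immersion, matching path}

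\begin{document}

\renewcommand{\theenumi}{\roman{enumi}}

\begin{abstract}
We determine which complex valued functions on a closed Lagrangian, possibly with transverse double points, are restrictions of symplectic Lefschetz pencils regular at the double points. In particular, every Morse function on an embedded Lagrangian extends exactly to a pencil in Donaldson's isotopy class, and finitely many Lagrangian spheres in general position are matching cycles of a single pencil. We also extend holomorphic Morse functions from Stein subdomains, and show that a definite fraction of the critical points of a pencil can be placed on a given Lagrangian.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2n$, and suppose that $[\omega]/2\pi$ lifts to a class $h\in H^2(M;\Z)$. Fix a hermitian line bundle $L$ with $c_1(L)=h$ and a connection of curvature $-i\omega$. Donaldson \cite{Do99} showed that suitable pairs of sections of $L^{\otimes k}$ define Lefschetz pencils when $k$ is large.

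A complex chart centered at $x\in M$ is \emph{adapted} if $\omega$ tames its complex structure at $x$. We call a real linear map $\ell:T_xM\to\C$ \emph{positive} if $\Re\ell\wedge\Im\ell\wedge\omega^{n-1}$ is a positive multiple of $\omega^n$. This says that $\ell$ is onto, with symplectic kernel and the symplectic coorientation.

\begin{definition}\label{def:pencil}
Let $s=(s^0,s^1)$ be a pair of sections of $L^{\otimes k}$, with zero set $N$ and quotient $\phi=s^1/s^0:M-N\to\CP^1$. We say that $s$, or $\phi$, is a symplectic Lefschetz pencil of degree $k$ if one of the following holds at each $x\in M$:
\begin{enumerate}
\item $s$ vanishes transversely at $x$, and $\phi=z_2/z_1$ in an adapted chart;
\item $x\notin N$, and $\phi=\phi(x)+z_1^2+\dots+z_n^2$ in an adapted chart and an affine coordinate on $\CP^1$;
\item $x\notin N$, and $d\phi_x$ is positive.
\end{enumerate}
An isotopy is a smooth path of such pairs.
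\end{definition}

The pencils constructed in \cite{Do99} will be called Donaldson pencils (see Theorem \ref{thm:don}). Their isotopy class is canonical for large $k$. Auroux, Mu\~noz and Presas adapted them to a Lagrangian submanifold.

\begin{theorem}[Theorem 1.3 in \cite{AMP}]\label{thm:amp}
Let $f$ be a Morse function on a closed embedded Lagrangian $\SL\subset M$. There is a sequence of Donaldson pencils $\phi_k$ such that, for large $k$, $\phi_k|_\SL=\gamma_k\circ f_k$, where $\gamma_k$ is an embedded arc and $f_k$ is a Morse function isotopic to $f$.
\end{theorem}

In that construction $\gamma_k$ is a spiral of length about $k^{1/2}$, and $f_k$ changes with $k$. We shall prescribe the restriction of the pencil exactly, and allow the Lagrangian to intersect itself.

Let $\iota:\SL\to M$ be a Lagrangian immersion of a closed $n$-manifold, not necessarily connected or orientable, whose only multiple points are transverse double points. Write $K=\iota(\SL)$. At a double point $p=\iota(x)=\iota(y)$ we identify $T_pM$ with $T_x\SL\oplus T_y\SL$.

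\begin{definition}\label{def:adm}
A smooth function $f:\SL\to\C$ is admissible if
\begin{enumerate}
\item wherever $df=0$, the complex matrix $(\bd^2f/\bd x_i\bd x_j)$ is invertible;
\item at each double point $p=\iota(x)=\iota(y)$, we have $f(x)=f(y)$ and the map $df_x\oplus df_y:T_pM\to\C$ is positive.
\end{enumerate}
\end{definition}

Our main result is

\begin{theorem}\label{thm:main}
Let $f:\SL\to\C$ be admissible and let $U$ be a neighborhood of $K$. For every large $k$ with $k\,\iota^*h=0$ there is a symplectic Lefschetz pencil $\phi_k$ of degree $k$, with no base point on $K$, such that
$$\phi_k\circ\iota=f.$$
It is joined to a Donaldson pencil by an isotopy supported in $U$.

Conversely, let $\phi$ be a pencil of degree $k$ with no base point or pole on $K$, and no critical point at a double point. Then $\phi\circ\iota$ is admissible and $k\,\iota^*h=0$.
\end{theorem}

The class $\iota^*h$ is torsion, so the condition on $k$ holds on an arithmetic progression. On an embedded Lagrangian every real Morse function is admissible. Thus in Theorem \ref{thm:amp} the arc can be a real segment and the function can be $f$ itself. Our pencils lie in Donaldson's isotopy class and equal Donaldson pencils outside $U$, but they do not satisfy his uniform transversality estimates along $K$. No sequence with a fixed restriction to $\SL$ can satisfy them, because the derivatives of a fixed function tend to zero in the rescaled metrics. Integrality of $\omega$ is not needed for the existence statement (Corollary \ref{cor:nonint}).

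Applied to a disjoint union, the theorem puts many Lagrangians in special position at once.

\begin{theorem}\label{thm:several}
Let $\SL_1,\dots,\SL_m$ be closed embedded Lagrangians, pairwise transverse and without triple points, and let $f_i:\SL_i\to[0,1]$ be Morse functions. After composing each $f_i$ with an arbitrarily small diffeomorphism of $\SL_i$, there are embedded arcs $\gamma_i:[0,1]\to\C$ with the following property. For every large $k$ such that all $k\,h|_{\SL_i}$ vanish, some pencil $\phi_k$ of degree $k$, isotopic to a Donaldson pencil, satisfies
$$\phi_k|_{\SL_i}=\gamma_i\circ f_i,\qquad i=1,\dots,m,$$
and its only critical points over $\gamma_i$ are those of $f_i$.

In particular, any finitely many Lagrangian spheres become, after small Hamiltonian isotopies, matching cycles of one pencil, in every large degree.
\end{theorem}

The method also applies to subsets with nonempty interior.

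\begin{theorem}\label{thm:stein}
Let $W\subset M$ be a compact domain. Suppose that near $W$ there are a compatible integrable complex structure and a function $\rho$, with regular value $0$, such that $\omega=i\bd\bbd\rho$ and $W=\{\rho\le0\}$. Let $F$ be holomorphic near $W$, with nondegenerate critical points. For every large $k$ with $k\,h|_W=0$, some pencil of degree $k$, isotopic to a Donaldson pencil, equals $F$ near $W$.
\end{theorem}

Finally, the Morse function may grow with the degree.

\begin{theorem}\label{thm:many}
For every closed embedded Lagrangian $\SL$ there is $c>0$ with the following property. For every large $k$ with $k\,h|_\SL=0$, some pencil of degree $k$, isotopic to a Donaldson pencil, restricts on $\SL$ to a real Morse function with at least $ck^n$ critical points.
\end{theorem}

The exponent is optimal, since these pencils have $O(k^n)$ critical points altogether. A uniformly transverse pencil has only $O(k^{n/2})$ critical points on $\SL$, since they are $ck^{-1/2}$ apart (Lemma \ref{lem:stable}).

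To our knowledge, Theorem \ref{thm:amp} was the strongest result of this kind for general closed symplectic manifolds. Gayet \cite{Ga06} constructed real pencils in the presence of an antisymplectic involution. In the open case, Giroux \cite{Gi25} extended Morse functions to Lefschetz fibrations on cotangent bundles, and Breen, Roy and Wang \cite{BRW} proved the analogue of Theorem \ref{thm:amp} for regular Lagrangians in Weinstein domains. Donaldson hypersurfaces avoiding an isotropic submanifold or a Weinstein domain were obtained by Auroux, Gayet and Mohsen \cite{AGM} and by Mark and Tosun \cite{MT}.

Our proof needs no new estimated transversality theorem. We make a Donaldson pair exactly holomorphic near $K$, and add a holomorphic pair which is very large along $K$ and negligible at a fixed distance from it. Where the sum is holomorphic, degeneracy has real codimension two and is avoided by general position. Elsewhere Donaldson's estimates survive. The use of sections concentrated along a Lagrangian, together with $L^2$ estimates, comes from the work on rational convexity of Duval and Sibony \cite{DS} and, for immersions, Gayet \cite{Ga00}. Absorbing the holonomy in a bounded $1$-form is an idea from \cite{AGM}.

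Section \ref{sec:tools} collects the analytic tools, and Section \ref{sec:graft} carries out the addition just described. Theorem \ref{thm:main} is proved in Sections \ref{sec:complex} and \ref{sec:extension}, Theorem \ref{thm:several} in Section \ref{sec:matching}, and the last two theorems in Section \ref{sec:stein}.

\section{Asymptotically holomorphic preliminaries}\label{sec:tools}

Let $J$ be a compatible almost complex structure and $g$ its metric. Put $g_k=kg$, with distance $d_k$. Norms refer to $g_k$ unless otherwise stated, and $k$ is always large. The letters $c,C$ denote positive constants independent of $k$. For sections or functions, $u_k=O(\e_k)$ means that $|\nabla^ru_k|\le C_r\e_k$ for \emph{every} $r\ge0$.

A linear map $\ell$ is positive if and only if $|\ell^{0,1}|<|\ell^{1,0}|$. Where $J$ is integrable, $\omega$ is K\"ahler and $L$ is holomorphic.

\begin{definition}
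A section $u$ is $\eta$-transverse to zero if $\nabla u$ has a right inverse of norm at most $\eta^{-1}$ wherever $|u|<\eta$. A sequence of pairs $s_k$ of sections of $L^{\otimes k}$ is uniformly transverse if $s_k=O(1)$, $\bbd s_k=O(k^{-1/2})$, and both $s_k$ and $\bd\phi_k$ are $\eta$-transverse to zero for a fixed $\eta>0$. Here $\phi_k=s_k^1/s_k^0$, and $\CP^1$ has the Fubini--Study metric.
\end{definition}

This property is preserved by perturbations that are $O(k^{-1/2})$. We use Donaldson's theorem in the following form; see \cite{Do99}, \cite[Sections 1 and 2]{Au01} and \cite{Au01b}.

\begin{theorem}[Donaldson]\label{thm:don}
Uniformly transverse sequences exist for every compatible $J$. For large $k$, any such sequence becomes a pencil after a modification supported in the unit $g_k$-balls about the zeros of $\bd\phi_k$. No modification is needed in a ball where $J$ is integrable and $s_k$ is holomorphic.

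For large $k$, the isotopy class of the resulting \emph{Donaldson pencils} is independent of all choices, including $J$, and they are also pencils for any fixed symplectic form taming $J$.
\end{theorem}

We need to know which perturbations keep the local models.

\begin{lemma}\label{lem:stable}
Let $s_k$ be uniformly transverse. There are $r,\delta>0$ such that, for large $k$, the balls $B_{g_k}(p,2r)$ about the zeros $p$ of $\bd\phi_k$ are disjoint, and the following holds. Suppose that $J$ is integrable and $s_k$ is holomorphic near a point $x$. Let $s'$ be a pair with $|s'-s_k|_{C^2}\le\delta$ at $x$. If $x$ lies in some $B_{g_k}(p,r)$, assume also that $s'$ is holomorphic near $x$. Then $s'$ satisfies Definition \ref{def:pencil} at $x$.
\end{lemma}

\begin{proof}
At a point where a pair $s$ is nonzero, the differential of its quotient is a nonzero complex multiple of $v\cdot\nabla s$, where $v=(-s^1,s^0)/|s|$ is a unit covector. Hence $\bd\phi_k$ has no zero where $|s_k|<\eta$. Where $|s_k|\ge\eta/2$, the derivatives of $\phi_k$ are uniformly bounded. The inverse function theorem, applied to $\bd\phi_k$, therefore gives $r>0$ such that the zeros are $4r$ apart. It also gives $\eta'>0$ such that $|\bd\phi_k|\ge\eta'$ on $\{|s_k|\ge\eta\}$ outside the balls of radius $r$.

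Suppose first that $|s_k(x)|<\eta$. For small $\delta$, the map $\nabla s'(x)$ has a right inverse of norm at most $2/\eta$, and its antilinear part has norm at most $\delta$. If $s'(x)\ne0$, the formula above shows that (iii) holds. If $s'(x)=0$, write $s'=(z_1,z_2)$ in a unit frame. Complete these to a chart by functions whose differentials at $x$ are unitary coordinates on $\ker\nabla s_k(x)$, composed with the orthogonal projection. The differential of this chart is within $C\delta$ of a complex linear map with bounded inverse. So the chart is adapted, and (i) holds.

If $|s_k(x)|\ge\eta$, the quotient $\phi'$ of $s'$ is $C\delta$-close to $\phi_k$ in $C^2$ at $x$. Outside the balls of radius $r$, this gives (iii). Inside them $\phi'$ is holomorphic near $x$, so (iii) holds unless $d\phi'_x=0$. In that case $|\bd\phi_k(x)|<\eta$, so the Hessian of $\phi_k$ has a bounded inverse and that of $\phi'$ is invertible. The holomorphic Morse lemma gives (ii).
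\end{proof}

Call an open set $\Omega\subset M$ a \emph{Stein region} if $J$ is integrable near $\overline\Omega$ and $\Omega$ is Stein. The proof of the next lemma uses a weighting argument found in \cite{BC}.

\begin{lemma}\label{lem:dbar}
Let $\Omega$ be a Stein region, and let $\xi_k$ be smooth sections of $L^{\otimes k}$ over $M$ with $\bbd\xi_k=O(\e_k)$. There are holomorphic sections $\xi'_k$ over $\Omega$ such that $\xi_k-\xi_k'=O(\e_k)$ on every compact subset of $\Omega$.
\end{lemma}

\begin{proof}
Let $\xi_k'$ be the orthogonal projection of $\xi_k$ onto the holomorphic $L^2$ sections over $\Omega$. Put $u=\xi_k-\xi_k'$ and $\alpha=\bbd\xi_k$. Embed $M$ in a Euclidean space, fix $x\in\Omega$, and set
$$\varphi(y)=-\e\,(1+k|y-x|^2)^{1/2}.$$
The first two derivatives of $\varphi$ are bounded by $C\e$. The Ricci form of $g_k$ is bounded by $C/k$. So for small fixed $\e$ and large $k$,
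$$k\omega+i\bd\bbd\varphi+\mathrm{Ric}\ge\tfrac12k\omega\quad\text{on }\Omega.$$
On a Stein manifold with a K\"ahler metric, complete or not, this inequality implies the H\"ormander--Demailly estimate \cite{De}: each $\bbd$-closed $L^2$ form $\beta$ of type $(0,1)$ equals $\bbd v$ for some $v$ with $\int|v|^2e^{-\varphi}\le C_0\int|\beta|^2e^{-\varphi}$. The constant $C_0$ is universal.

For the weight $e^{-\varphi}$, the section $v=e^\varphi u$ is orthogonal to the holomorphic $L^2$ sections. It is thus the solution of least norm of $\bbd v=e^\varphi(\alpha+u\,\bbd\varphi)$, and
$$\int_\Omega|u|^2e^\varphi\le2C_0\int_\Omega|\alpha|^2e^\varphi+C\e^2\int_\Omega|u|^2e^\varphi .$$
For small $\e$ the last term can be absorbed. The integral of $e^\varphi$ for the volume of $g_k$ is bounded independently of $k$ and $x$, and $e^\varphi\ge c$ on $B_{g_k}(x,1)$. If this ball lies in $\Omega$, the $L^2$ norm of $u$ on it is therefore at most $C\e_k$. Interior elliptic estimates for $\bbd u=\alpha$, which are uniform on unit $g_k$-balls, finish the proof.
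\end{proof}

\section{Adding holomorphic sections to a pencil}\label{sec:graft}

The following proposition underlies all our results. It assumes no bound and no transversality for $t_k$ on $Q$.

\begin{proposition}\label{prop:graft}
Let $\Omega$ be a Stein region and $Q\subset\Omega$ a compact set. Let $t_k$ be holomorphic pairs of sections of $L^{\otimes k}$ over $\Omega$, defined for infinitely many $k$, with $|t_k|_{C^2}\to0$ uniformly on compact subsets of $\Omega-Q$. For large $k$ there is a pencil $\s_k$ such that
\begin{enumerate}
\item $\s_k$ is joined to a Donaldson pencil for $J$ by an isotopy supported in $\Omega$;
\item on a fixed neighborhood of $Q$, $\s_k$ is holomorphic and $\s_k=t_k+O(1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose open sets $Q\subset V_0\Subset V_1\Subset V_2\Subset V_3\Subset\Omega$ and a uniformly transverse sequence $s_k$. Let $s_k'$ be given by Lemma \ref{lem:dbar}, and let $\beta$ be a cut-off function supported in $\Omega$ and equal to $1$ on $V_3$. The sequence $s_k+\beta(s_k'-s_k)$ is still uniformly transverse, and it is holomorphic on $V_3$. Theorem \ref{thm:don} turns it into a Donaldson pencil without changing it on $V_2$. Denote this pencil again by $s_k$. Lemma \ref{lem:stable} applies to it at all points of $V_2$.

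Take a cut-off function $\chi$ with compact support in $V_1$, equal to $1$ near $\overline V_0$. For each ball of Lemma \ref{lem:stable}, take a bump function $\beta_p=O(1)$ supported in $B_{g_k}(p,2r)$ and equal to $1$ on $B_{g_k}(p,r)$. Put
$$\chi_k=\chi+\sum_p\beta_p\,(\chi(p)-\chi).$$
Then $\chi_k=O(1)$, and $\chi_k$ is constant on each $B_{g_k}(p,r)$. For large $k$ it is supported in $V_1$ and equals $1$ on $V_0$.

Call the $2$-jet of a holomorphic pair $s$ \emph{bad} in two cases: if $s=0$ and $\nabla s$ is not onto, or if $s\ne0$ and the quotient has a degenerate critical point. At a point where its jet is not bad, a holomorphic pair satisfies Definition \ref{def:pencil}. The first case has complex codimension $2+(n-1)$ and the second $n+1$. Stratifying by rank, the bad jets form a finite union of submanifolds of real codimension at least $2n+2$.

Since $\Omega$ is Stein, every $2$-jet is the jet of a holomorphic pair over $\Omega$. By compactness, some finite dimensional space $H_k$ of such pairs maps onto the $2$-jets at every point of $\overline V_0$. By parametric transversality, for almost every $v\in H_k$ the map
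$$(\lambda,x)\longmapsto j^2(s_k+v+\lambda t_k)(x),\qquad(\lambda,x)\in\R\times V_0,$$
is transverse to the bad strata. Its source has dimension $2n+1$, so it misses them. Choose such a $v=v_k$ with $|v_k|\le1/k$ on $V_2$. By interior estimates, $v_k=O(1/k)$ on $\overline V_1$.

Now follow the two paths
$$s_k+\lambda\chi_kv_k\qquad\text{and then}\qquad s_k+\chi_k(v_k+\lambda t_k),\qquad0\le\lambda\le1.$$
Both are constant outside $V_1$. The first consists of pencils by Lemma \ref{lem:stable}. The second satisfies Definition \ref{def:pencil} on $\overline V_1-V_0$ by the same lemma, and on $V_0$ by the choice of $v_k$. Its endpoint $\s_k$ equals $s_k+v_k+t_k$ on $V_0$.
\end{proof}

\section{Complexification of the Lagrangian}\label{sec:complex}

Fix an admissible function $f$. The kernel of a positive map contains no Lagrangian subspace. So the critical points of $f$, which are finite in number, are not mapped to double points. Call a point of $\SL$ \emph{marked} if it is a critical point of $f$ or a preimage of a double point.

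\begin{lemma}\label{lem:tube}
There are a compatible $J$ on $M$, a Stein complexification $T=\{\rho<\e\}$ of $\SL$, and a holomorphic local diffeomorphism $\pi:T\to M$ extending $\iota$, with $J$ integrable near $\overline{\pi(T)}$, such that
\begin{enumerate}
\item $\pi^*\omega=i\bd\bbd\rho$, the function $\rho$ is comparable to the squared distance to $\SL$, and $T$ deformation retracts onto $\SL$;
\item near each marked point there are holomorphic coordinates $z=x+iy$ on $T$ in which $\SL=\R^n$ and $\rho=|y|^2$;
\item at each double point the map $df_x\oplus df_y$ is complex linear;
\item $\pi$ is injective, except that two sheets overlap near each double point.
\end{enumerate}
The constant $\e$ can be taken arbitrarily small.
\end{lemma}

\begin{proof}
Near the image $p$ of a marked point, choose a Darboux chart in which the branches of $K$ are linear. For two branches this is done by arranging that they are $\{y=0\}$ and $\{x=\nabla S(y)\}$, and applying the shear $(x,y)\mapsto(x-\nabla S(y),y)$. Choose a constant compatible complex structure $J_p$ in the chart. At a double point, choose it so that $\ell=df_x\oplus df_y$ is complex linear. This is possible by positivity, using the splitting $\ker\ell\oplus(\ker\ell)^\omega$. Each branch is $\R^n$ in suitable unitary coordinates, and this gives coordinates $x$ on $\SL$ near the marked points.

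Give $\SL$ a real analytic structure for which the germs of these coordinates are analytic. To get one, start from any analytic structure and choose analytic charts with the same $1$-jets at the marked points. The transition germs are tangent to the identity, so they extend to a diffeomorphism of $\SL$, by which we pull back the structure.

On a complexification of $\SL$, patch the functions $|y|^2$ of complexified charts by a partition of unity, using only the chosen chart near each marked point. The resulting function $\rho$ is comparable to the squared distance to $\SL$. The form $i\bd\bbd\rho$ is K\"ahler near $\SL$, and it equals $\sum dx_j\wedge dy_j$ near the marked points. Since $d\rho=0$ along $\SL$, the submanifold $\SL$ is Lagrangian for it.

Extend $\iota$ to a map $\pi$ near $\SL$ whose differential is symplectic along $\SL$, and which is given by the unitary coordinates near the marked points. This is possible because the Lagrangian complements of $T\SL$ form a bundle of affine spaces. Moser's argument, as in Weinstein's neighborhood theorem, makes $\pi$ symplectic without changing it on $\SL$ or near the marked points.

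For small $\e$, the tube $T$ retracts onto $\SL$, and it is Stein because $(\e-\rho)^{-1}$ is a strictly plurisubharmonic exhaustion \cite{Gr}. It also satisfies (iv), and both sheets induce $J_p$ where they overlap. So the complex structure descends to $\pi(T)$. Decrease $\e$ and extend it to a compatible $J$ on $M$.
\end{proof}

Next we construct reference sections. No rationality of periods is required.

\begin{lemma}\label{lem:ref}
Let $X$ be a Stein manifold with the homotopy type of a finite complex, and let $E$ be a hermitian holomorphic line bundle on $X$ with curvature $\bd\bbd\rho$. Whenever $E^{\otimes k}$ is topologically trivial, it has a holomorphic section $e_k$ with
$$|e_k|=\exp(b_k-k\rho/2),$$
where $b_k$ and its derivatives, for a fixed metric, are bounded on compact sets independently of $k$. At finitely many fixed points, $e_k$ can be prescribed to be any vectors of norm $e^{-k\rho/2}$.
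\end{lemma}

\begin{proof}
The metric $e^{k\rho}|\cdot|^2$ on $E^{\otimes k}$ has a flat Chern connection $D$. Its holonomy is a unitary character of $H_1(X;\Z)$, which vanishes on torsion because the bundle is trivial. Since $X$ is Stein, a basis of $H^1(X;\Z)$ is represented by closed holomorphic $1$-forms $\theta_j$. For suitable $\alpha_j\in[0,1]$, put $\theta=2\pi i\sum\alpha_j\theta_j$ so that $D-\theta$ has trivial holonomy. A nowhere zero parallel section $e_k$ of $D-\theta$ is holomorphic, and $db_k=\Re\theta$. Normalizing $b_k$ at one point of each component gives the bounds.

To prescribe values at points $x_i$, fix holomorphic functions $u_j$ with $u_j(x_i)=\delta_{ij}$, and multiply $e_k$ by $\exp(\sum c_ju_j)$ with suitable bounded constants $c_j$.
\end{proof}

Assume $k\,\iota^*h=0$ and apply this lemma to $\pi^*L$ over $T$. We require $e_k$ to take the same unit value at the two preimages of each double point. Since $\nabla e_k=(2\bd b_k-k\bd\rho)e_k$, on compact subsets of $T$ we have
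\begin{equation}\label{eq:gauss}
|\nabla^re_k|\le C_r\exp\bigl(-c\,d_k(\cdot,\SL)^2\bigr).
\end{equation}

We also need an almost holomorphic extension of $f$, as in \cite{HW}.

\begin{lemma}\label{lem:ext}
There is a smooth $F:T\to\C$ extending $f$ such that $\bbd F$ vanishes to order $6$ along $\SL$. Near each critical point $p$ of $f$ it has the form $F=f(p)+z^tA(z)z$, where $A$ is a smooth symmetric matrix and $A(0)$ is invertible. At a double point, the functions $F_1,F_2$ induced by the two sheets have the same $1$-jet.
\end{lemma}

\begin{proof}
In a complexified chart take $\sum_{|I|\le6}\bd^If(x)(iy)^I/I!$. Near a critical point, write instead $f=f(p)+x^tA(x)x$ and extend the entries of $A$ by this formula. Any two extensions whose $\bbd$ vanishes to order $6$ differ by a function vanishing to order $7$ along $\SL$. Hence they can be patched by a partition of unity. At a double point, $dF_1$ and $dF_2$ are complex linear and each agrees with $df_x\oplus df_y$ on a Lagrangian subspace. By Lemma \ref{lem:tube}(iii) both are equal to it.
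\end{proof}

\section{Extension of the function}\label{sec:extension}

We now prove Theorem \ref{thm:main}. Take $T$ so thin that $\pi(T)\subset U$.

\subsection{Sections concentrated along $K$}

Let $\beta:T\to[0,1]$ have compact support and equal $1$ near $\SL$. Writing $\pi_*$ for the sum over the sheets, define smooth sections on $M$ by
$$\xi_k^0=\pi_*(\beta e_k),\qquad\xi_k^1=\pi_*(\beta Fe_k).$$
The forms $\bbd\beta$ and $\bbd(\beta F)$ vanish to order $6$ along $\SL$. So \eqref{eq:gauss} gives
\begin{equation}\label{eq:xi}
\xi_k=O(1),\qquad\bbd\xi_k=O(k^{-3}),
\end{equation}
and $\xi_k$ is exponentially small, with its derivatives, on compact subsets of $M-K$.

For $a>0$ put $T_k=\{d_k(\cdot,\SL)<a\}\subset T$ and $K_k=\pi(T_k)$. Fix small disjoint coordinate balls $D_p$ about the critical points of $f$, over which $\pi$ has one sheet, and identify them with their images.

\begin{lemma}\label{lem:lower}
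There are $a,c_0>0$ such that $|\xi_k^0|\ge c_0$ on $K_k$. The function $(\xi_k^1/\xi_k^0)\circ\pi-F$ is $O(k^{-1})$ on $T_k$, and it vanishes on $T_k\cap D_p$.
\end{lemma}

\begin{proof}
We have $|e_k|\ge c$ on $\SL$, so both claims are clear where there is one sheet. Near a double point $q$, use the indices $1,2$ for the sheets and let $\delta$ be the $g$-distance to $q$. On the first branch of $K$ write $\xi_k^0=e_{k,1}(1+u)$, where $u=\beta_2e_{k,2}/e_{k,1}$. Then $u(q)=1$ and $|du|\le C$. Moreover $\rho_1=0$ on this branch, and $\rho_2\ge c\delta^2$ by transversality. Hence
$$|u|\le\exp(C\delta-ck\delta^2).$$
Choose $\nu>0$ so that $|u-1|\le1/2$ when $k^{1/2}\delta\le\nu$. When $k^{1/2}\delta\ge\nu$ and $k$ is large, the last inequality gives $|u|\le\exp(-c\nu^2/2)<1$. So $|\xi_k^0|$ is bounded below on the first branch, and likewise on the second. By \eqref{eq:xi} a lower bound persists on $K_k$ for small $a$.

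On the part of $T_k$ in the first sheet,
$$\frac{\xi_k^1}{\xi_k^0}-F_1=(F_2-F_1)\,\frac{\beta_2e_{k,2}}{\xi_k^0}.$$
By Lemma \ref{lem:ext}, the first factor and its derivatives are bounded by $Ck^{-1}(1+k\delta^2)$. By \eqref{eq:gauss} and transversality, the second factor and its derivatives are bounded by $Ce^{-ck\delta^2}$. The product is $O(k^{-1})$.
\end{proof}

\subsection{An approximate solution}

For a large integer $m$ with $m\,\iota^*h=0$, put
$$\Omega=\{|\xi_m^0|>c_0/2\},\qquad\varphi=-\log|\xi_m^0|^2 .$$
Then $K\subset\Omega\Subset\pi(T)$. By \eqref{eq:xi}, the form $i\bd\bbd\varphi-m\omega$ has $g_m$-norm at most $Cm^{-3}$ on $\Omega$. So $\varphi$ is strictly plurisubharmonic if $m$ is large, and $(-2\log(c_0/2)-\varphi)^{-1}$ is a strictly plurisubharmonic exhaustion. Thus $\Omega$ is a Stein region. We fix it from now on.

Lemma \ref{lem:dbar} gives holomorphic pairs $\xi'_k$ with $\xi_k'=\xi_k+O(k^{-3})$ on compact subsets of $\Omega$. The pairs $t_k=k^2\xi_k'$ are $O(k^{-1})$ on compact subsets of $\Omega-K$. Proposition \ref{prop:graft}, with $Q=K$, provides pencils $\s_k$ that are holomorphic near $K$ and satisfy there
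$$k^{-2}\s_k=\xi_k+O(k^{-2}).$$
By Lemma \ref{lem:lower}, $\s_k^0$ does not vanish on $K_k$, and $\psi_k=\s_k^1/\s_k^0$ satisfies
\begin{equation}\label{eq:approx}
\psi_k\circ\pi-F=O(k^{-1})\ \text{ on }T_k,\qquad\psi_k-F=O(k^{-2})\ \text{ on }T_k\cap D_p .
\end{equation}

\subsection{Removal of the error}

We shall add to $\psi_k$ functions $E$ supported in $K_k$. On pairs this means replacing $\s_k^1$ by $\s_k^1+E\s_k^0$.

On $D_p$ use the coordinates $w=k^{1/2}z$, in which $g_k$ is Euclidean, and let $B_p=\{|w|<a/2\}$. On $T_k$ we have $|\bbd F|\le Ck^{-7/2}$. We also have $|\bd F|\ge ck^{-1/2}$ outside the $D_p$, and $|\bd F|\ge ck^{-1}|w|$ inside them. Comparing these bounds with \eqref{eq:approx} gives:

\smallskip
\noindent$(*)$ \emph{For large $k$, a function on $K_k$ which satisfies the estimates \eqref{eq:approx} has positive differential outside the balls $B_p$.}
\smallskip

\noindent Such a function also has $z$-Hessian $2A(0)+O(k^{-1/2})$ on $B_p$, if it is holomorphic there. Fix a cut-off function $\vartheta$ equal to $1$ on $[0,1/2]$ and supported in $[0,1)$.

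\emph{First step.} Let $\ell_p$ be the affine holomorphic function with the same $1$-jet at $p$ as $\psi_k-f(p)$. It is $O(k^{-2})$ on $\{|w|<a\}$. The functions
$$\psi_k-\lambda\sum_p\vartheta(|w|/a)\,\ell_p,\qquad0\le\lambda\le1,$$
satisfy \eqref{eq:approx}, and on $B_p$ they are holomorphic with invertible Hessian. By $(*)$ they form an isotopy of pencils. Rename its endpoint $\psi_k$. Taylor's formula now gives
$$\psi_k=f(p)+z^tA_k(z)z\quad\text{on }B_p,\qquad A_k=A(0)+O(k^{-1/2}),$$
with $A_k$ symmetric.

\emph{Second step.} The error $\varepsilon=f-\psi_k\circ\iota$ takes equal values at the two preimages of a double point. We extend it from $K$ to a function $E_k$ supported in $K_k$. Away from the double points take
$$\vartheta\bigl(d_k(\cdot,K)/a\bigr)\,(F\circ\pi^{-1}-\psi_k).$$
Near a double point choose linear coordinates $(u,v)$ in which the branches are $\{v=0\}$ and $\{u=0\}$. Let $\varepsilon_1(u)$ and $\varepsilon_2(v)$ be the errors on them, and take
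$$\varepsilon_1(u)\vartheta_k(v)+\varepsilon_2(v)\vartheta_k(u)-\varepsilon_1(0)\vartheta_k(u)\vartheta_k(v),\qquad\vartheta_k(u)=\vartheta(k^{1/2}|u|/a').$$
Here $a'$ is a constant small enough for the support to lie in $K_k$. Both expressions restrict to $\varepsilon$ on $K$. Patch them by a fixed partition of unity, using only the first on the $D_p$. Then $E_k=O(k^{-1})$ everywhere, $E_k=O(k^{-2})$ on $D_p$, and $E_k=F-\psi_k$ on $B_p$.

We claim that $\psi_k+\lambda E_k$ is a pencil for $0\le\lambda\le1$. Outside the balls $B_p$ this follows from $(*)$. On $B_p$,
$$\psi_k+\lambda E_k=f(p)+k^{-1}w^tSw,\qquad S=(1-\lambda)A_k+\lambda A=A(0)+O(k^{-1/2}).$$
The differential of $w^tSw$ differs from $2w^tA(0)\,dw$ by at most $Ck^{-1/2}|w|$. So it is positive for $w\ne0$. Near $w=0$ we can write $S=R^tR$ with $R$ a smooth invertible complex matrix: reduce $S(0)$ to the identity and take the square root by its power series. In the chart $\zeta=Rz$ the function is $f(p)+\sum\zeta_j^2$. The differential of this chart at $p$ is complex linear, so the chart is adapted. This proves the claim.

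The pencil $\phi_k=\psi_k+E_k$ satisfies $\phi_k\circ\iota=f$. All the isotopies used are supported in $\Omega\subset U$, so the first half of Theorem \ref{thm:main} is proved.

\subsection{The converse}

Let $\phi=s^1/s^0$ be as in the second half, and put $f=\phi\circ\iota$. The section $s^0$ trivializes $\iota^*L^{\otimes k}$, so $k\,\iota^*h=0$. Condition (ii) of Definition \ref{def:adm} is the positivity of $d\phi$ at the double points.

If $df_x=0$, the kernel of $d\phi$ at $\iota(x)$ contains a Lagrangian subspace, so $\iota(x)$ is a critical point of $\phi$. In an adapted chart, complex lines are symplectic, so $T_x\SL$ contains none. A real basis of $T_x\SL$ is therefore a complex basis of $\C^n$. The Hessian of $f$ is the matrix of a nondegenerate complex quadratic form in this basis, and is invertible. This completes the proof of Theorem \ref{thm:main}.\qed

\begin{corollary}\label{cor:nonint}
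Let $(M,\omega)$ be any closed symplectic manifold, and let $\iota$ be as above. Every admissible function equals $\phi\circ\iota$ for a symplectic Lefschetz pencil $\phi$, defined by two sections of some line bundle.
\end{corollary}

\begin{proof}
The restriction $H^2(K;\R)\to H^2(\SL;\R)$ is injective, so $\omega$ is exact near $K$. The classes vanishing on $K$ form a rational subspace of $H^2(M;\R)$, with a basis represented by closed forms vanishing near $K$. Hence there are symplectic forms $\omega'$ arbitrarily close to $\omega$, equal to $\omega$ on a fixed neighborhood $U$ of $K$, with $[\omega']/2\pi$ rational.

Take $J$ from Lemma \ref{lem:tube}. If $\omega'$ is close enough to $\omega$, there is an $\omega'$-compatible $J'$ which is tamed by $\omega$ and equals $J$ on $U$. Apply the construction above to $J'$ and an integral multiple of $\omega'$. The result is a pencil for $\omega$ on $U$, since there $\omega'=\omega$. It is also one outside $U$, by the last assertion of Theorem \ref{thm:don}.
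\end{proof}

\section{From several Lagrangians to matching paths}\label{sec:matching}

\begin{proof}[Proof of Theorem \ref{thm:several}]
At $q\in\SL_i\cap\SL_j$, with $i<j$, consider the covectors $\mu=df_i\oplus0$ and $\mu'=0\oplus df_j$. The expression $\mu\wedge\mu'\wedge\omega^{n-1}$ defines a nondegenerate pairing between $T_q^*\SL_i$ and $T_q^*\SL_j$. After composing the functions with small diffeomorphisms, we may assume that it is nonzero at every intersection point. We may also assume that each $f_i$ takes distinct regular values at the intersection points on $\SL_i$.

Assign distinct points $c_q\in\C$ to the intersection points. We require
$$\gamma_i(f_i(q))=\gamma_j(f_j(q))=c_q,\qquad\gamma_i'(f_i(q))=1,\qquad\gamma_j'(f_j(q))=\pm\sqrt{-1},$$
with the sign for which $\mu\pm\sqrt{-1}\,\mu'$ is positive. For each arc this prescribes distinct points and nonzero velocities at finitely many distinct times. Embedded arcs with these data exist, since diffeomorphisms of the plane act transitively on tuples of nonzero vectors based at distinct points. By general position, we can also arrange that $\gamma_i$ avoids the images under $\gamma_j$ of the critical values of $f_j$, for $j\ne i$.

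The function $\gamma_i\circ f_i$ has the same critical points as $f_i$, and its Hessian there is $\gamma_i'$ times that of $f_i$. So these functions define an admissible function on the disjoint union of the $\SL_i$. Theorem \ref{thm:main} extends it to a pencil $\phi_k$, whose critical points on $\SL_i$ are those of $f_i$.

Suppose that a critical point not on $\bigcup\SL_i$ lies over one of the arcs. Add to $\phi_k$ a small generic complex multiple of a bump function, equal to $1$ near that point and supported in a small ball about it. This is an isotopy of pencils, and it moves the critical value off all the arcs. Doing so at each such point proves the first assertion.

Now let the $\SL_i$ be spheres. Small Hamiltonian isotopies put them in general position, and $h|_{\SL_i}=0$ because $H^2(S^n;\Z)$ has no torsion. Take $f_i$ with exactly two critical points, of values $0$ and $1$. At a regular point, $T\SL_i$ lies in the hyperplane $d\phi_k^{-1}(T\gamma_i)$. It therefore contains the symplectic orthogonal of this hyperplane, which is the horizontal lift of $T\gamma_i$. So parallel transport along $\gamma_i$ preserves $\SL_i$, and carries the sphere $f_i^{-1}(1/2)$ into the critical point at either end. This sphere is thus the vanishing cycle of both halves of $\gamma_i$. Hence $\gamma_i$ is a matching path, and $\SL_i$ is the union of its two thimbles.
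\end{proof}

\section{Stein domains and pencils with many real critical points}\label{sec:stein}

For holomorphic data, Proposition \ref{prop:graft} gives exponentially good approximations on a fixed open set. In this section derivatives of functions are measured with the fixed metric $g$.

\begin{lemma}\label{lem:runge}
Let $X=\{\rho<5\kappa\}\subset M$, with $\kappa>0$, be a Stein region with the homotopy type of a finite complex. Suppose that $\omega=i\bd\bbd\rho$ on $X$ and that $\{\rho\le4\kappa\}$ is compact. For $k$ with $k\,h|_X=0$, let $F_k$ be holomorphic on $X$, with $|F_k|\le Ce^{\kappa k/4}$ on $\{\rho\le4\kappa\}$. For large $k$ there is a pencil $\psi_k$, isotopic to a Donaldson pencil, which is finite and holomorphic on $\{\rho<\kappa\}$ and satisfies
$$|\psi_k-F_k|_{C^2}\le Ce^{-\kappa k/4}\quad\text{on }\{\rho\le\kappa/2\}.$$
\end{lemma}

\begin{proof}
Take $e_k$ from Lemma \ref{lem:ref} and put $t_k=e^{\kappa k}(e_k,F_ke_k)$. Let $\Omega=\{\rho<4\kappa\}$ and $Q=\{\rho\le3\kappa\}$. On $\Omega-Q$ we have $|t_k|\le Ce^{-\kappa k/4}$. By interior estimates, Proposition \ref{prop:graft} applies. On $\{\rho\le\kappa\}$ we have $|t_k^0|\ge ce^{\kappa k/2}$, so the quotient $\psi_k$ of the resulting pair satisfies
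$$|\psi_k-F_k|=\frac{|(\s_k^1-t_k^1)-F_k(\s_k^0-t_k^0)|}{|\s_k^0|}\le Ce^{-\kappa k/4}.$$
Cauchy's estimates bound the derivatives.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stein}]
Extend the complex structure to a compatible $J$. For small $\kappa$, the set $X=\{\rho<5\kappa\}$ retracts onto $W$ and satisfies the hypotheses of Lemma \ref{lem:runge} with $F_k=F$. We may assume that $F$ has no critical point in $\{0<\rho\le\kappa\}$. Let $\chi$ equal $1$ on $\{\rho\le\kappa/4\}$ and have support in $\{\rho<\kappa/2\}$.

The functions $\psi_k+\lambda\chi(F-\psi_k)$ converge to $F$ in $C^2$ on $\{\rho\le\kappa/2\}$, uniformly in $\lambda\in[0,1]$. For large $k$ they are holomorphic with nondegenerate critical points on $\{\rho<\kappa/4\}$, and have positive differential on $\{\kappa/4\le\rho\le\kappa/2\}$. They form an isotopy of pencils whose endpoint equals $F$ near $W$.
\end{proof}

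\begin{proof}[Proof of Theorem \ref{thm:many}]
Take the tube of Lemma \ref{lem:tube}, which is now embedded in $M$. Choose an analytic embedding $u:\SL\to\R^N$ \cite{Gr}, and choose $\kappa$ so that $u$ extends holomorphically to $X=\{\rho<5\kappa\}$. We may assume that $u_1,\dots,u_n$ are coordinates on some cube in $\SL$. For $\alpha\in[-1,1]^N$ put
$$F_k=\sum_{j=1}^n\cos(\e ku_j)+\sum_{j=1}^N\alpha_ju_j,\qquad f_k=F_k|_\SL .$$
For small fixed $\e$, these functions satisfy the bound of Lemma \ref{lem:runge}. The function $f_k$ is real.

In the cube, $\bd f_k/\bd u_j$ differs from $-\e k\sin(\e ku_j)$ by a bounded term. Consider a box of side $\pi/\e k$ centered at a common zero of these sines. For each $j$, the $j$-th derivative has opposite signs on the corresponding pair of opposite faces. By the Poincar\'e--Miranda theorem, the box contains a critical point in its interior. So $f_k$ has at least $ck^n$ critical points.

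Next we choose $\alpha$. Cover $\SL$ by the interiors of finitely many compact cubes, near each of which some $n$ of the $u_j$ are coordinates. Put $\delta=k^{-3n-1}$. We claim that for some $\alpha$, in all these cubes,
\begin{equation}\label{eq:morse}
|\nabla f_k|\le\delta^2\ \Longrightarrow\ \text{all singular values of }\operatorname{Hess}f_k\text{ exceed }\delta .
\end{equation}
Fix one cube, and freeze the coefficients of the $u_j$ that are not its coordinates. Then $\nabla f_k=G+\alpha'$, where $\alpha'\in\R^n$ consists of the remaining coefficients and $|G|_{C^2}\le Ck^3$. Divide the cube into at most $C\delta^{-n}$ cubes of side at most $\delta$. Suppose that $dG$ has a singular value at most $\delta$ somewhere in a small cube. Its image under $G$ then lies within $Ck^3\delta^2$ of a piece of hyperplane of diameter $Ck^3\delta$. The $\delta^2$-neighborhood of this image has volume at most $Ck^{3n}\delta^{n+1}$. So \eqref{eq:morse} fails only for a set of $\alpha'$ of measure at most $Ck^{3n}\delta=C/k$. The claim follows from Fubini's theorem. In particular $f_k$ is Morse.

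Now consider the points $z=x+iy$ of the complexified cubes with $|y|\le C\delta^3$. There the derivatives of $F_k$ of order at most $3$ are bounded by $Ck^3$. If $|\nabla f_k(x)|>\delta^2$, then $|\nabla F_k(z)|\ge\delta^2/2$. Otherwise \eqref{eq:morse} shows that the singular values of $\operatorname{Hess}F_k(z)$ exceed $\delta/2$, and that
$$|\Im\nabla F_k(z)|\ge|\operatorname{Hess}f_k(x)\,y|-Ck^3|y|^2\ge\delta|y|/2 .$$

Let $\chi_k=\vartheta(d(\cdot,\SL)/\delta^3)$, where $d$ is the $g$-distance, and let $\psi_k$ be given by Lemma \ref{lem:runge}. The lower bounds just obtained are polynomial in $1/k$, the derivatives of $\chi_k$ are polynomial in $k$, and $\psi_k-F_k$ is exponentially small. So for large $k$ and $0\le\lambda\le1$, the function $\psi_k+\lambda\chi_k(F_k-\psi_k)$ is holomorphic with nondegenerate critical points where $d(\cdot,\SL)<\delta^3/2$. It has positive differential where $\delta^3/2\le d(\cdot,\SL)\le\delta^3$, and it equals $\psi_k$ elsewhere. These functions form an isotopy of pencils, and its endpoint restricts to $f_k$ on $\SL$.
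\end{proof}

\end{document}
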